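\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of existence of semilinear relaxation shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of M\'etivier and
Zumbrun on weak shock profiles of semilinear relaxation systems with a
possibly degenerate traveling-wave equation. We recover their bounds on
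decay and on the error of the Chapman--Enskog approximation, for all
derivatives and uniformly in the number of relaxing variables, and we
obtain uniqueness in a neighborhood of fixed size. One Picard iteration
about a hyperbolic tangent constructs both the relaxation profile and its
Navier--Stokes approximation. Each step consists of a Fourier multiplier and
a scalar integration.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns traveling waves
\begin{equation}
U(x,t)=\bar U(x-st),\qquad \bar U(\pm\infty)=U_\pm ,
\end{equation}
of one-dimensional relaxation systems
\begin{equation}\label{pde}
U_t+AU_x=Q(U)
\end{equation}
of the following kind.

\begin{ass}\label{basic}
The matrix $A$ is constant, $U=(u,v)\in\RR^n\times\RR^\nu$, and $Q=(0,q)$
is smooth. There is a smooth map $v_*$ such that $q(u,v_*(u))=0$ and the
eigenvalues of $\D_vq(u,v_*(u))$ have negative real part.
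\end{ass}

The main examples are discrete velocity approximations of kinetic equations.
For these, $\nu$ is large, and the particle speeds, which are the eigenvalues
of $A$, may come close to the shock speed or equal it. One therefore wants a
construction that does not invert $A-s$ and whose constants do not involve
$\nu$.

When $A-s$ is invertible, weak profiles were obtained by Yong and Zumbrun
\cite{YZ}. A degenerate case was treated by Dressel and Yong \cite{DY}.
M\'etivier and Zumbrun \cite{MZ1} proved existence without any condition on
$\det(A-s)$, together with sharp bounds. They linearize about the
Navier--Stokes profile supplied by the center manifold analysis of
\cite{MP,Pe}. To invert the resulting variable-coefficient operator, they
combine Kawashima energy estimates, a linearized Chapman--Enskog expansion, a
block diagonalization of the fluid equations, and a vanishing viscosity
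argument with an index count. This scheme has been extended to quasilinear
systems and to the Boltzmann and Landau equations \cite{MTZ,MZ2,ABN,W}.

Two other approaches are closer to ours. The first splits off a Burgers
equation by Lyapunov--Schmidt reduction. It was developed for the Boltzmann
equation by Nicolaenko and Thurber \cite{NT} and Caflisch and Nicolaenko
\cite{CN}; see \cite{BB} for a contraction argument for discrete velocity
models and \cite{DLZ} for mixtures. The second is due to Pogan and Zumbrun
\cite{PZ1,PZ2}, who work in a Hilbert space with $A$ one-to-one and $Q$
quadratic. They put the steady equation in a canonical form and observe that
its degenerate part is invertible on $L^2$ by symmetry. They then build a
$C^k$ center manifold for each finite $k$, and deduce existence, uniqueness,
and the bounds of \cite{MZ1} up to order $k-2$. That the Navier--Stokes
equations have the same canonical form is noted in \cite[\S1.2]{Z}.

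Our aim is a simpler proof of the full theorem of \cite{MZ1}. We take the
perturbation of a Burgers profile from the first approach, and the canonical
form and its $L^2$ bound from the second. Our contribution is a direct route
from these ideas to the theorem. The approximate solution is the straight
segment from $U_-$ to $U_+$, parametrized by a hyperbolic tangent. Its end
states are exact, so its residual decays and the correction can be found in a
space of decaying functions. The linear problem for the correction is
triangular and is solved explicitly. The same construction applies to the
Navier--Stokes equation, with the same hyperbolic tangent, so the two profiles
are close by the triangle inequality. Uniqueness follows from an a priori
bound obtained at an extremum of the Burgers variable.

Neither the linear theory of \cite{MZ1} nor any invariant manifold is used.
The tools are Taylor's formula, Plancherel's theorem, the inequalities of
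Young and Sobolev, and comparison for a scalar ODE.
Sections \ref{model} and \ref{CE} give the setting, and Section \ref{results}
states the theorem. Section \ref{outline} deduces it from two propositions,
which are proved in Sections \ref{reduction} and \ref{canonical}.

\section{Model, assumptions, and the reduced system}\label{model}

Replacing $A$ by $A-s$, we look for standing waves:
\begin{equation}\label{relax}
AU'=Q(U),\qquad
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}.
\end{equation}
We call the states $(u,v_*(u))$ equilibria, and fix one of them,
$U_0=(u_0,v_*(u_0))$. The hypotheses below are those of \cite{MZ1}. They are
needed only near $U_0$.

\begin{ass}[SS]\label{SS}
There is a smooth, symmetric, positive definite matrix $S(U)$ such that $SA$
is symmetric and, at equilibria, $S\,dQ$ is symmetric and nonpositive.
\end{ass}

\begin{ass}[GC]\label{GC}
At equilibria, $\ker dQ$ contains no eigenvector of $A$.
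\end{ass}

The reduced, or Navier--Stokes, system is $f_*(u)'=(b_*(u)u')'$, where
\begin{equation}\label{coeffs}
\begin{gathered}
f_*(u)=A_{11}u+A_{12}v_*(u),\qquad b_*(u)=-A_{12}c_*(u),\\
c_*(u)=\D_vq(u,v_*(u))^{-1}\big(A_{21}+A_{22}\,dv_*(u)-dv_*(u)\,df_*(u)\big).
\end{gathered}
\end{equation}

\begin{ass}\label{goodred}
{\rm(i)} The left kernel of $b_*(u)$ does not depend on $u$.
{\rm(ii)} If $\pi_*$ is the eigenprojection of $b_*$ for the eigenvalue $0$,
then $\ker(\pi_*df_*)\cap\ker b_*=\{0\}$.
\end{ass}

\begin{ass}\label{GNL}
The matrix $df_*(u)$ has a simple eigenvalue $\alpha(u)$, with unit
eigenvector $r(u)$, such that $\alpha(u_0)=0$ and
$\nabla\alpha\cdot r(u_0)<0$.
\end{ass}

We denote by $l(u)$ the left eigenvector with $lr=1$. Differentiating
$df_*r=\alpha r$ gives $l\,d^2f_*(r,r)=\nabla\alpha\cdot r$.

Given an equilibrium, we freeze all coefficients there and set
\[
\la U,\tilde U\ra=SU\cdot\tilde U,\qquad L=dQ,\qquad
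V=\{0\}\times\RR^\nu,\qquad Jz=(z,dv_*z).
\]
Orthogonality refers to this inner product, for which $A$ and $L$ are
self-adjoint. Since $\D_vq$ is invertible, $L$ has range $V$, it is negative
definite on $V$, and $\ker L=J\RR^n=V^\perp$. On $\RR^n$ we use the inner
product $\la z,\tilde z\ra_*=\la Jz,J\tilde z\ra$. Then
\begin{equation}\label{pairing}
\la Jz,U\ra=\la z,u\ra_*\qquad\text{for all }U=(u,v),
\end{equation}
because $U-Ju\in V$. The next lemma goes back to Yong \cite{Y}.

\begin{lem}\label{symm}
The matrices $df_*$ and $b_*$ are self-adjoint for $\la\cdot,\cdot\ra_*$, and
$b_*\ge0$. Suppose that $\alpha=0$ at the given equilibrium. Put $R=Jr$ and
$\phi=-(0,c_*r)$, and multiply $S$ by a constant so that $\la R,R\ra=1$. Then
\begin{equation}\label{phi}
l=\la r,\cdot\ra_*,\qquad L\phi=-AR,\qquad \beta:=lb_*r=\la AR,\phi\ra>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi z=-(0,c_*z)\in V$. The definition of $c_*$ reads
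$L\Phi=J\,df_*-AJ$. The $u$-components of $AJ$ and $A\Phi$ are $df_*$ and
$b_*$. So \eqref{pairing} gives
\[
\la z,df_*\tilde z\ra_*=\la AJz,J\tilde z\ra,\qquad
\la z,b_*\tilde z\ra_*=\la AJz,\Phi\tilde z\ra=-\la L\Phi z,\Phi\tilde z\ra .
\]
This proves the first assertion and, when $df_*r=0$, the identities in
\eqref{phi}. By (GC), $AR\ne0$. Hence $\phi\ne0$ and
$\beta=-\la L\phi,\phi\ra>0$.
\end{proof}

\section{Chapman--Enskog approximation}\label{CE}

For small $\eps_0>0$, let $\cS_+$ be the set of pairs $(u_-,u_+)$ such that
\[
|u_\pm-u_0|\le\eps_0,\qquad f_*(u_-)=f_*(u_+),\qquad
(u_+-u_-)\cdot r(u_0)>0 .
\]
For such a pair we write
\[
\eps=|u_+-u_-|,\qquad U_\pm=(u_\pm,v_*(u_\pm)),\qquad
\hat U=(\hat u,\hat v)=\tfrac12(U_++U_-).
\]
A \emph{profile} of \eqref{relax} is a $C^1$ solution on $\RR$ with limits
$U_\pm$ at $\pm\infty$. Likewise, a profile of
\begin{equation}\label{NS}
b_*(u)u'=f_*(u)-f_*(u_\pm)
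\end{equation}
is a $C^1$ solution with limits $u_\pm$. A profile $\bar u_{NS}$ of
\eqref{NS} determines the Chapman--Enskog approximation
\begin{equation}\label{UNS}
\bar U_{NS}=(\bar u_{NS},\bar v_{NS}),\qquad
\bar v_{NS}=v_*(\bar u_{NS})+c_*(\bar u_{NS})\bar u_{NS}' .
\end{equation}

The distance from $u_\pm$ to $u_0$ may be much larger than $\eps$. We
therefore freeze coefficients at a closer point.

\begin{lem}\label{lax}
If $\eps_0$ is small and $(u_-,u_+)\in\cS_+$, then
$\alpha(u_-)>0>\alpha(u_+)$. There is a point $u_c$ on the segment
$[u_-,u_+]$ such that
\begin{equation}\label{sonic}
\alpha(u_c)=0,\qquad u_+-u_-=\eps\,r(u_c)+O(\eps^2).
\end{equation}
\end{lem}

\begin{proof}
Expanding $f_*(u_+)=f_*(u_-)$ about the midpoint gives
$df_*(\hat u)(u_+-u_-)=O(\eps^3)$. The eigenvalues other than $\alpha$ stay
away from $0$, so $u_+-u_-=\eps\,r(\hat u)+O(\eps^3)$, the sign being fixed
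by the definition of $\cS_+$. It follows that $\alpha(\hat u)=O(\eps^2)$ and
$\alpha(u_\pm)=\pm\frac\eps2\nabla\alpha\cdot r(\hat u)+O(\eps^2)$. This gives
the signs, and the intermediate value theorem gives $u_c$.
\end{proof}

The other eigenvalues of $df_*$ are real and keep their signs near $u_0$.
Thus $(u_-,u_+)$ is a Lax shock: the number of positive eigenvalues of
$df_*(u_-)$ and the number of negative eigenvalues of $df_*(u_+)$ add up to
$n+1$. We set
\begin{equation}\label{kappa}
\kappa=-\frac{l\,d^2f_*(r,r)}{4\,lb_*r}\quad\text{at }u_c .
\end{equation}
By Assumption \ref{GNL} and Lemma \ref{symm}, $\kappa$ lies between two
positive constants when $\eps_0$ is small.

\section{Statement of the main theorem}\label{results}

\begin{theo}\label{main}
Under Assumptions \ref{basic} and \ref{SS}--\ref{GNL}, there are
$\rho,\eps_0,\delta>0$ and constants $C_k$ such that every
$(u_-,u_+)\in\cS_+$ is a Lax shock with the following properties.

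{\rm(a)} Equation \eqref{relax} has a profile $\bar U$ in the ball
$|U-U_0|\le\rho$, and \eqref{NS} has a profile $\bar u_{NS}$ in the ball
$|u-u_0|\le\rho$. Each is unique in its ball up to translation.

{\rm(b)} The profiles are smooth. Suitably translated, they satisfy for all
$k\ge0$
\begin{equation}\label{final}
\begin{aligned}
|\D_x^k(\bar U-\bar U_{NS})|&\le C_k\eps^{k+2}e^{-\delta\eps|x|},\\
|\D_x^k(\bar u-u_\pm)|&\le C_k\eps^{k+1}e^{-\delta\eps|x|},\qquad \pm x\ge0,\\
|\D_x^k(\bar v-v_*(\bar u))|&\le C_k\eps^{k+2}e^{-\delta\eps|x|}.
\end{aligned}
\end{equation}
The second bound holds for $\bar u_{NS}$ as well.
\end{theo}

All constants depend only on the reduced system $(f_*,b_*)$ near $u_0$ and on
operator norm bounds for $A$, $S^{\pm1}$, $(\D_vq)^{-1}$ and the derivatives of
$q$ and $v_*$ on balls of a fixed radius. They do not otherwise depend on
$\nu$.

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 4.1]{MZ1}. There, uniqueness is
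asserted among solutions $\bar U_{NS}+E$ with
\[
\|E\|_{L^2}+\eps^{-1}\|E'\|_{L^2}+\eps^{-2}\|E''\|_{L^2}\le c\eps .
\]
Such an $E$ is $C^1$, tends to $0$ at infinity, and satisfies
$|E|\le c\eps^{3/2}$, so (a) applies. Also, the translate of $\bar u_{NS}$ in
\cite{MZ1} is restricted only by a uniform decay bound like the second line of
\eqref{final}. Ours lies at distance at least $\eps/3$ from both end states at
$x=0$, by \eqref{close} below, so any such translate differs from ours by a
shift of size $O(1/\eps)$. Shifting $\bar U$ by the same amount changes only
the $C_k$.
\end{rem}

\section{Outline of the proof}\label{outline}

\subsection{The canonical system}

Let $W$ be a Euclidean space. For $Z=(y,w)\in\RR\times W$, consider
\begin{equation}\label{can}
y'=g(Z),\qquad \Gamma w'+Mw=h(Z),
\end{equation}
where $\Gamma$ and $M$ are constant matrices and $G=(g,h)$ is smooth on a ball
of fixed radius about $0$. The matrix $\Gamma$ may be singular. We call a
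family of such systems, with parameters $\eps,\kappa>0$, \emph{canonical} if the
following conditions hold uniformly.
\begin{itemize}
\item[(C1)] The quantities $\kappa^{\pm1}$, $|\Gamma|$, $|M|$,
$\sup_{\xi\in\RR}|(i\xi\Gamma+M)^{-1}|$ and each $C^k$ norm of $G$ are bounded.
\item[(C2)] $dG(0)=O(\eps)$ and $\D_y^2g(0)=-4\kappa+O(\eps)$.
\item[(C3)] There are two rest points $\pm D$, with $D=(\eps/2,0)+O(\eps^2)$.
\end{itemize}
A profile of \eqref{can} is a $C^1$ solution with limits $\pm D$ at $\pm\infty$.

\begin{prop}\label{redprop}
For $(u_-,u_+)\in\cS_+$, the profiles of \eqref{relax} near $U_0$ correspond
exactly to the profiles near $0$ of a canonical system, with $\kappa$ given by
\eqref{kappa}. The correspondence has the form $U=\hat U+\iota Z$, where
$\iota$ is linear, $C^{-1}|Z|\le|\iota Z|\le C|Z|$, and
$\hat U\pm\iota D=U_\pm$. The same holds for \eqref{NS}, with
$u_0,\hat u,u_\pm$ in place of $U_0,\hat U,U_\pm$ and with the same $\kappa$.
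\end{prop}

We write $F=\cO(\eps^2)$ to mean that
\[
|\D_x^kF(x)|\le C_k\eps^{k+2}e^{-\kappa\eps|x|}
\qquad\text{for all }k\ge0,\ x\in\RR .
\]

\begin{prop}\label{canprop}
There are $\rho_1,\eps_1>0$ such that, for $\eps\le\eps_1$, a canonical system
has a smooth profile
\[
\bar Z(x)=\tanh(\kappa\eps x)\,D+\cO(\eps^2),
\]
and every profile in the ball $|Z|\le\rho_1$ is a translate of $\bar Z$. The
constants depend only on the radius of the domain of $G$ and the bounds in
{\rm(C1)--(C3)}.
\end{prop}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The Lax property was shown in Section \ref{CE}. Choose $\rho$ small compared
with $\rho_1$, then $\eps_0$ small, and let $\delta>0$ be a lower bound for
$\kappa$. The two propositions give (a), together with
\begin{equation}\label{close}
\bar U=U_T+\cO(\eps^2),\qquad \bar u_{NS}=u_T+\cO(\eps^2),
\end{equation}
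where
\[
U_T=(u_T,v_T)=\hat U+\tfrac12T\,(U_+-U_-),\qquad T=\tanh(\kappa\eps x).
\]
This proves the second line of \eqref{final} for $\bar u$ and $\bar u_{NS}$.
It also shows that $\bar u-\bar u_{NS}$ and $\bar u_{NS}'$ are $\cO(\eps^2)$.

Multiplication by a smooth function of $(u_T,\bar u,\bar u_{NS})$ preserves
the class $\cO(\eps^2)$, since the $k$th derivative of such a factor is
$O(\eps^k)$. By \eqref{close}, \eqref{UNS} and the mean value formula, both
$v_*(\bar u)$ and $\bar v_{NS}$ therefore equal $v_*(u_T)+\cO(\eps^2)$.

It remains to show the same for $\bar v$, or equivalently for $v_T$. As a
function of $T\in[-1,1]$, the difference $v_T-v_*(u_T)$ vanishes at $T=\pm1$,
and its derivatives of order at least two are $O(\eps^2)$. Hence its first
derivative is $O(\eps^2)$, and the function itself is $O(\eps^2(1-T^2))$.
Substituting $T=\tanh(\kappa\eps x)$ gives $v_T-v_*(u_T)=\cO(\eps^2)$. The
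first and third lines of \eqref{final} follow.
\end{proof}

\section{Reduction to canonical form}\label{reduction}

In this section we prove Proposition \ref{redprop}. The notation of
Section \ref{model} refers to the equilibrium $(u_c,v_*(u_c))$. Coefficients
written without an argument are evaluated there.

\subsection{The relaxation system}

\emph{Coordinates.} The first row of \eqref{relax} says that
$A_{11}u+A_{12}v$ is constant. Hence profiles take values in $\hat U+X$, where
\[
X=\{U:\ AU\in V\}=(A\ker L)^\perp .
\]
Note that $U_+-U_-\in X$, $R\in X$, and $AR\perp X$. Since
$\la AR,\phi\ra=\beta>0$, we have
\[
X=\RR R\oplus W,\qquad W=\{w\in X:\ \la Aw,\phi\ra=0\},
\]
with uniformly bounded projections. We write $U=\hat U+yR+w$ with $w\in W$.
By \eqref{sonic}, $U_+-U_-=\eps R+O(\eps^2)$, which gives (C3).

\medskip\noindent
\emph{Equations.} For $U$ of this form, $E=AU'-Q(U)$ lies in $V$. We claim
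that $E=0$ as soon as $E\perp W$ and $E\perp\phi$. Indeed, $E\in V$ gives
$E\perp R$, so $E\perp X$, that is, $E=AJz$ for some $z$. Now $E\in V$ means
$df_*z=0$, so $E$ is a multiple of $AR$. Finally, $E\perp\phi$ forces $E=0$.

Let $P$ be the orthogonal projection onto $W$. Since $PAR=0$, the claim shows
that \eqref{relax} is equivalent on $\hat U+X$ to
\[
\beta y'=\la Q(U),\phi\ra,\qquad PAw'=PQ(U).
\]
Put $\tilde Q(U)=Q(U)-L(U-\hat U)=Q(U)-Lw$. By \eqref{phi},
$\la Lw,\phi\ra=-\la w,AR\ra=0$. We thus obtain \eqref{can} with
\[
\Gamma=PA|_W,\qquad M=-PL|_W,\qquad
g=\beta^{-1}\la\tilde Q,\phi\ra,\qquad h=P\tilde Q .
\]

\medskip\noindent
\emph{Condition} (C1). Only the bound on the inverse needs proof. Write
$w\in W$ as $Jz+w_1$ with $w_1\in V$. From $w\in X$ we get $df_*z=O(|w_1|)$,
so $w=\lambda R+O(|w_1|)$ for some $\lambda\in\RR$. From $\la Aw,\phi\ra=0$ we
get $\lambda=O(|w_1|)$. Therefore
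\[
\la Mw,w\ra=-\la Lw_1,w_1\ra\ge c|w_1|^2\ge c'|w|^2 .
\]
As $\Gamma$ and $M$ are self-adjoint,
$\operatorname{Re}\la(i\xi\Gamma+M)w,w\ra\ge c'|w|^2$ on the complexification
of $W$, for every real $\xi$. This bounds $(i\xi\Gamma+M)^{-1}$.

\medskip\noindent
\emph{Condition} (C2). We have $d\tilde Q(\hat U)=dQ(\hat U)-L=O(\eps)$.
Differentiating $Q(u,v_*(u))=0$ twice in the direction $r$ gives
$d^2Q(R,R)=-Le$, where $e=(0,d^2v_*(r,r))$. By \eqref{phi} and
\eqref{pairing},
\[
\la d^2Q(R,R),\phi\ra=\la e,AR\ra=\la R,Ae\ra=l\,d^2f_*(r,r)=-4\kappa\beta .
\]
Evaluating $d^2Q$ at $\hat U$ instead changes this by $O(\eps)$. Hence
$\D_y^2g(0)=-4\kappa+O(\eps)$.

\subsection{The reduced system}

\emph{Equations.} We first turn \eqref{NS} into an ordinary differential
equation by adding the derivative of its algebraic part, a device familiar
from constrained dynamics \cite{Ba}. Let $\Pi=\pi_*(u_0)$. Since $b_*(u_0)$ is
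diagonalizable by Lemma \ref{symm}, $\Pi b_*(u_0)=0$. By Assumption
\ref{goodred}(i), $\Pi b_*(u)=0$ for all $u$. Set
\[
B(u)=b_*(u)+\Pi\,df_*(u).
\]
If $B(u_0)z=0$, then applying $\Pi$ gives $\Pi\,df_*(u_0)z=0$, hence also
$b_*(u_0)z=0$, and $z=0$ by Assumption \ref{goodred}(ii). So $B(u)$ is
invertible near $u_0$.

Near $u_0$, the profiles of \eqref{NS} are exactly those of
\begin{equation}\label{ode}
u'=Y(u):=B(u)^{-1}\big(f_*(u)-f_*(u_\pm)\big).
\end{equation}
To see this, let $p=\Pi(f_*(u)-f_*(u_\pm))$, so that $B(u)u'=b_*(u)u'+p'$.
Applying $\Pi$ shows that \eqref{NS} implies $p=0$, while \eqref{ode} implies
$p'=p$, and so $p=0$ for a bounded solution. When $p=0$ the two equations
coincide.

\medskip\noindent
\emph{Coordinates.} Let $\Lambda=B^{-1}df_*$. Then $\Lambda r=0$,
$lB\Lambda=0$ and $lBr=\beta$. Hence $W=\ker(lB)$ is a $\Lambda$-invariant
complement of $\RR r$. Write $u=\hat u+yr+w$ with $w\in W$, so that
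$y=\beta^{-1}lB(u-\hat u)$. Equation \eqref{ode} becomes \eqref{can}, where
$\Gamma=\mathrm{Id}$, $M=-\Lambda|_W$, and $g,h$ are the components of
$Y(u)-\Lambda(u-\hat u)$. Condition (C3) follows from \eqref{sonic}.

\medskip\noindent
\emph{Condition} (C1). Suppose that $\Lambda z=i\xi z$, with $\xi$ real and
$z$ in the complexification of $W$. Applying $\Pi$ to $df_*z=i\xi Bz$ gives
$(1-i\xi)\Pi\,df_*z=0$, and so $df_*z=i\xi b_*z$. Pair this with $z$ and take
imaginary parts. By Lemma \ref{symm} we get $\xi\la b_*z,z\ra_*=0$, hence
$\xi b_*z=0$ and $df_*z=0$. Thus $z$ is a multiple of $r$, and so $z=0$.
Therefore $M$ has no eigenvalue on the imaginary axis, and $(i\xi+M)^{-1}$ is
bounded. The bound is uniform because $\Lambda$ and $W$ depend continuously on
$u_c$, which ranges in a compact subset of $\{\alpha=0\}$.

\medskip\noindent
\emph{Condition} (C2). Both $f_*(\hat u)-f_*(u_\pm)$ and $df_*(\hat u)r$ are
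$O(\eps)$. By the product rule,
\[
dY(\hat u)=\Lambda+O(\eps),\qquad
d^2Y(\hat u)(r,r)=B^{-1}d^2f_*(r,r)+O(\eps).
\]
The first identity gives $dG(0)=O(\eps)$. Applying $\beta^{-1}lB$ to the
second gives $\D_y^2g(0)=-4\kappa+O(\eps)$. This proves Proposition
\ref{redprop}. \qed

\section{Existence and uniqueness for the canonical system}\label{canonical}

We now prove Proposition \ref{canprop}. Throughout, $\eps$ is small, and
constants written $C$ do not depend on the order $k$ of differentiation.

\subsection{Nonlinear perturbation equations}

Expand $g(\pm D)=0$ to second order about $0$, and take the sum and the
difference. By (C2) and (C3), this gives the first two of the relations
\begin{equation}\label{taylor}
g(0)=\tfrac12\kappa\eps^2+O(\eps^3),\qquad \D_yg(0)=O(\eps^2),\qquad
h(0)=O(\eps^2).
\end{equation}
The third holds because $dh(0)=O(\eps)$ and, by (C3), $h(D)=O(\eps^2)$.

Set $\tau=\kappa\eps x$ and $Z=\frac\eps2\tilde Z$, and denote $\D_\tau$ by a
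dot. By \eqref{taylor}, (C2) and Taylor's formula, \eqref{can} becomes, for
$|\tilde Z|\le3$,
\begin{equation}\label{scaled}
\dot{\tilde y}=1-\tilde y^2+a(\tilde Z)\tilde w+\eps g_1(\tilde y),\qquad
\kappa\eps\Gamma\dot{\tilde w}+M\tilde w=\eps h_1(\tilde Z).
\end{equation}
Here $a$, $g_1$, $h_1$ are bounded in each $C^k$, uniformly in $\eps$. The
rest points are $\pm\tilde D$, with $\tilde D=2D/\eps=(1,0)+O(\eps)$.

We substitute
\[
\tilde Z=T\tilde D+\zeta,\qquad T=\tanh\tau,\qquad \zeta=(\eta,\omega),
\]
and use $\dot T=1-T^2$. This gives
\begin{equation}\label{pert}
\cL\zeta:=
\begin{pmatrix}\dot\eta+2T\eta-a(T,0)\omega\\
\kappa\eps\Gamma\dot\omega+M\omega\end{pmatrix}
=\cN(T,\zeta).
\end{equation}
Apart from the quadratic terms
$-\eta^2+(a(T+\eta,\omega)-a(T,0))\omega$ in the first row, every term of
$\cN$ carries a factor $\eps$. Thus
\begin{equation}\label{N}
\cN(T,\zeta)=\eps N_0(T)+\eps N_1(T,\zeta)\zeta+N_2(T,\zeta)(\zeta,\zeta),
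\end{equation}
where the $N_j$ are uniformly bounded in each $C^k$ on $|T|\le1$,
$|\zeta|\le1$. In particular,
\begin{equation}\label{lip}
|\D_\zeta\cN(T,\zeta)|\le C(\eps+|\zeta|).
\end{equation}
Since $\pm\tilde D$ are exact rest points, $N_0(\pm1)=0$. Hence $N_0(T)$ and
each of its $\tau$-derivatives is $O(e^{-2|\tau|})$.

\subsection{Linear estimates}

For a weight $\sigma>0$, let $L^2_\sigma$ be the space with norm
$\|\sigma F\|_{L^2}$.

\begin{lem}\label{mult}
There is $\mu>0$ with the following property. If $\sigma$ is smooth and
$|\sigma'|\le\mu\sigma$, then for each $F\in L^2_\sigma$ the equation
$\Gamma w'+Mw=F$ has exactly one distributional solution $w\in L^2_\sigma$.
If the derivatives of $F$ up to order $k\ge0$ lie in $L^2_\sigma$, then
$\|\sigma\D_x^kw\|_{L^2}\le C\|\sigma\D_x^kF\|_{L^2}$.
\end{lem}

\begin{proof}
By (C1) and Plancherel's theorem, the Fourier multiplier $K$ with symbol
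$(i\xi\Gamma+M)^{-1}$ is bounded on $L^2$. For $z=\sigma w\in L^2$, the
equation is equivalent to
\[
z=K\big(\sigma F+(\sigma'/\sigma)\Gamma z\big).
\]
The right side is a contraction in $z$ if $\mu\|K\|\,|\Gamma|\le\frac12$.
This gives existence, uniqueness and the case $k=0$. Translations preserve
$L^2_\sigma$, so by uniqueness the solution operator commutes with difference
quotients. The bound for derivatives follows.
\end{proof}

In the variable $\tau$ we use the norms
$\|F\|_k=\sum_{j\le k}\|\sigma\D_\tau^jF\|_{L^2}$.

\begin{lem}\label{inv}
Let $\sigma=\cosh\tau$ or $\sigma=1/\cosh\tau$. For $F\in L^2_\sigma$, the
problem $\cL\zeta=F$, $\eta(0)=0$ has exactly one solution
$\zeta=\cL^\dagger F$ in $L^2_\sigma$. It satisfies
\[
\|\zeta\|_0\le C\|F\|_0,\qquad
\|\zeta\|_k\le C\|F\|_k+C_k\|F\|_{k-1}\quad(k\ge1).
\]
\end{lem}

\begin{proof}
Write $F=(F_1,F_2)$. In the variable $x$, the second row is
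$\Gamma\omega'+M\omega=F_2$, and $|\D_x\sigma|\le\kappa\eps\sigma\le\mu\sigma$.
So Lemma \ref{mult} determines $\omega$, with $\|\omega\|_k\le C\|F\|_k$. The
first row then has the unique solution
\[
\eta(\tau)=\int_0^\tau\frac{\cosh^2\theta}{\cosh^2\tau}\,
\big(F_1+a(T,0)\omega\big)(\theta)\,d\theta .
\]
For $\theta$ between $0$ and $\tau$, and for either weight,
\[
\frac{\sigma(\tau)}{\sigma(\theta)}\,\frac{\cosh^2\theta}{\cosh^2\tau}
\le\frac{\cosh\theta}{\cosh\tau}\le2e^{-|\tau-\theta|}.
\]
Young's inequality gives $\|\eta\|_0\le C\|F\|_0$. The equation
$\dot\eta=-2T\eta+a(T,0)\omega+F_1$ then gives
$\|\eta\|_k\le C_k\|F\|_{k-1}$ by induction on $k\ge1$.
\end{proof}

\subsection{Fixed-point iteration}

Take $\sigma=\cosh\tau$. By Sobolev's inequality,
\begin{equation}\label{sob}
\|F\|_{L^\infty}\le\|F\|_1,\qquad |F(\tau)|\le Ce^{-|\tau|}\|F\|_1 .
\end{equation}
Define
\[
\zeta_0=0,\qquad \zeta_{j+1}=\cL^\dagger\cN(T,\zeta_j).
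\]
As is customary for hyperbolic equations (see \cite{Ma}), we bound the
iterates in high norms and prove convergence in the lowest one. We claim that
there is one threshold $\eps_1$ such that
\begin{equation}\label{iter}
\|\zeta_j\|_k\le C_k\eps\qquad\text{for all $j$, all $k$, and }\eps\le\eps_1 .
\end{equation}

We have $\|N_0(T)\|_k\le C_k$. The $k$th derivative of the other two terms in
\eqref{N} is a sum of products
\[
\D_\tau^{k_1}\zeta\cdots\D_\tau^{k_p}\zeta,\qquad p\ge1,\quad
k_1+\dots+k_p\le k,
\]
with bounded coefficients, which are $O(\eps)$ when $p=1$. In each product we
estimate one factor of highest order in $L^2_\sigma$. The others have order at
most $\lfloor k/2\rfloor$, and we estimate them in $L^\infty$ by \eqref{sob}.

For derivatives up to order two, this and Lemma \ref{inv} give
\[
\|\zeta_{j+1}\|_2\le C(\eps+\|\zeta_j\|_2^2)\qquad\text{if }\|\zeta_j\|_2\le1 .
\]
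So for small $\eps$ all iterates are defined, and $\|\zeta_j\|_2\le2C\eps$.

Now let $k\ge3$, and assume \eqref{iter} at order $k-1$. Since
$\lfloor k/2\rfloor\le k-2$, every product not containing $\D_\tau^k\zeta_j$
has $L^2_\sigma$ norm at most $C_k\eps$. The remaining products add up to
$\D_\zeta\cN(T,\zeta_j)\,\D_\tau^k\zeta_j$, and
$|\D_\zeta\cN(T,\zeta_j)|\le C\eps$ by \eqref{lip}. Hence
\[
\|\cN(T,\zeta_j)\|_{k-1}\le C_k\eps,\qquad
\|\cN(T,\zeta_j)\|_k\le C\eps\|\zeta_j\|_k+C_k\eps .
\]
Lemma \ref{inv} now gives $\|\zeta_{j+1}\|_k\le C\eps\|\zeta_j\|_k+C_k\eps$.
This proves \eqref{iter} at order $k$ if $C\eps\le\frac12$, a condition that
does not involve $k$.

Finally, \eqref{lip} and Lemma \ref{inv} give
\[
\|\zeta_{j+1}-\zeta_j\|_0\le C\eps\|\zeta_j-\zeta_{j-1}\|_0 .
\]
The iterates therefore converge in $L^2_\sigma$ to a solution
$\bar\zeta=(\bar\eta,\bar\omega)$ of \eqref{pert} with $\bar\eta(0)=0$. By weak
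compactness $\bar\zeta$ inherits the bounds \eqref{iter}, so
$|\D_\tau^k\bar\zeta|\le C_k\eps e^{-|\tau|}$ by \eqref{sob}. Thus
$\bar Z=TD+\frac\eps2\bar\zeta$ is a smooth profile, and
$\bar Z-TD=\cO(\eps^2)$.

\subsection{Uniqueness}

Let $Z=(y,w)$ be a profile with $m:=\sup|Z|\le\rho_1$, where $\rho_1$ is small
and independent of $\eps$. Since $m\ge|D|\ge\eps/3$, it follows from
\eqref{taylor} and (C2) that $|G|\le Cm^2$ and $|dG|\le Cm$ on the ball of
radius $m$. In particular, $|y'|\le Cm^2$.

\medskip\noindent
\emph{Step 1: $|w|\le Cm^2$.} Fix $x_0$ and let $\sigma=1/\cosh(\mu(x-x_0))$,
so that bounded functions belong to $L^2_\sigma$. Lemma \ref{mult}, applied to
$w$ and to a difference quotient $\Delta w$, gives
\[
\|\sigma w\|_{L^2}\le Cm^2,\qquad
\|\sigma\Delta w\|_{L^2}\le Cm\big(m^2+\|\sigma\Delta w\|_{L^2}\big).
\]
For small $\rho_1$ we absorb the last term and let the step tend to zero,
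obtaining $\|\sigma w'\|_{L^2}\le Cm^3$. Sobolev's inequality on $[x_0,x_0+1]$
gives $|w(x_0)|\le Cm^2$, uniformly in $x_0$.

\medskip\noindent
\emph{Step 2: $m\le2\eps$.} By Step 1, \eqref{taylor} and (C2),
\begin{equation}\label{riccati}
y'=2\kappa\big(\tfrac14\eps^2-y^2\big)+O(m^3).
\end{equation}
Either $\sup|y|$ equals the limit of $|y|$ at infinity, which is at most
$\eps$, or it is attained at a point where $y'=0$. In both cases
$\sup y^2\le\eps^2+Cm^3$. With Step 1, this gives $m^2\le\eps^2+Cm^3$. Hence
$m\le2\eps$ if $\rho_1$ is small.

\medskip\noindent
\emph{Step 3: $Z$ is a translate of $\bar Z$.} Since $y$ changes sign, we may
translate $Z$ so that $y(0)=0$. In the scaled variables, Steps 1 and 2 and
\eqref{riccati} give
\[
|\tilde w|\le C\eps,\qquad |\dot{\tilde y}-(1-\tilde y^2)|\le C\eps,\qquad
\tilde y(0)=0 .
\]
By comparison, $\tilde y$ lies between the two functions
$\lambda_\pm\tanh(\lambda_\pm\tau)$, where $\lambda_\pm^2=1\pm C\eps$. Both
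differ from $\tanh\tau$ by $O(\eps)$, uniformly on $\RR$. Thus
$\zeta=\tilde Z-T\tilde D$ solves \eqref{pert}, with $\eta(0)=0$ and
$|\zeta|\le C\eps$.

Apply Lemma \ref{inv} with $\sigma=1/\cosh\tau$ to the bounded function
$\zeta-\bar\zeta$. By \eqref{lip},
\[
\|\zeta-\bar\zeta\|_0\le C\|\cN(T,\zeta)-\cN(T,\bar\zeta)\|_0
\le C\eps\|\zeta-\bar\zeta\|_0 .
\]
Hence $\zeta=\bar\zeta$ for small $\eps$. This proves Proposition
\ref{canprop}, and with it Theorem \ref{main}. \qed

\end{document}
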